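\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{r^+_M}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Partially positive curvature and rational connectedness]{On partially positive curvature and rational connectedness: a smooth Bochner argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier and Wong bounded from below the fiber dimension of the MRC fibration of a projective K\"ahler manifold of $k$-positive Ricci curvature or of semi-positive holomorphic sectional curvature. We give a short proof of their theorems in which all metrics are smooth. The point is that, in an integration by parts due to Zhang and Zhang, the curvature of the pulled-back canonical bundle of the base enters only through its trace, and this trace can be made constant. The curvature argument then needs no resolution of singularities, integration along fibers, singular metrics or currents.
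\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A projective manifold is {\it rationally connected} if any two of its points lie on a rational curve. Campana \cite{Cam} and Koll\'ar-Miyaoka-Mori \cite{KMM2} showed that a K\"ahler metric of positive Ricci curvature forces this property. Under weaker curvature assumptions, one asks instead how large the fibers of the maximal rationally connected (MRC) fibration must be. Heier and Wong \cite{HW} answered this question in two main theorems, and our purpose is to give a simpler proof of both.

All manifolds are complex and connected, and the curvature notions are defined in Section \ref{background}. The first theorem concerns the Ricci curvature. We state it in the stronger of the two forms given in \cite{HW}.

\begin{theorem}[Heier-Wong]\label{thm_ric}
Let $M$ be an $n$-dimensional projective manifold and let $1\leq k\leq n$. Suppose that $M$ carries a K\"ahler metric whose Ricci curvature is $k$-semi-positive everywhere and $k$-positive at some point. Then the MRC fibration of $M$ has generic fiber dimension at least $n-k+1$.
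\end{theorem}

The second theorem is the harder one. For $p\in M$, let $\mathfrak n(p)$ be the largest dimension of a subspace of $T_pM$ on which the holomorphic sectional curvature vanishes identically, and put $\rr=n-\min_{p\in M}\mathfrak n(p)$.

\begin{theorem}[Heier-Wong]\label{thm_hsc}
Suppose that the projective manifold $M$ carries a K\"ahler metric whose holomorphic sectional curvature is semi-positive. Then the MRC fibration of $M$ has generic fiber dimension at least $\rr$.
\end{theorem}

In particular, $M$ is rationally connected if this curvature is also positive at one point, which contains the projective case of Yau's conjecture \cite[Problem 47]{Yau}. The same proof gives the following companion result from \cite{HW}.

\begin{theorem}[Heier-Wong]\label{thm_scal}
Let $M$ be an $n$-dimensional projective manifold and let $1\leq k\leq n$. Suppose that $M$ carries a K\"ahler metric whose scalar curvature with respect to $k$-dimensional subspaces is semi-positive everywhere and positive at some point. Then the MRC fibration of $M$ has generic fiber dimension at least $n-k+1$.
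\end{theorem}

As in \cite{HW}, our algebraic input is that the base of the MRC fibration $f:M\dashrightarrow Z$ has pseudo-effective canonical bundle \cite{GHS,BDPP}. What we simplify is the passage from this fact to the curvature of $M$. Short maximum principle arguments are available under strict positivity at every point (see Yang \cite{Yang}, Ni \cite{Ni} and Zhang-Zhang \cite{ZZ2}), but they do not cover the semi-positive statements. For Theorem \ref{thm_hsc}, we know of two earlier methods. Both put a singular metric on the line bundle $L=f^*K_Z$.

Heier and Wong, and later Matsumura \cite{Mat1,Mat2}, use the metric induced by the K\"ahler metric. They resolve its singularities, apply the Poincar\'e-Lelong equation, and split the trace of its curvature into a horizontal and a vertical part. The vertical part is then integrated along the compact fibers over an open subset of $Z$.

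Zhang and Zhang \cite{ZZ1,ZZ2}, building on Demailly \cite{Dem} and Campana-Demailly-Peternell \cite{CDP}, use a metric whose curvature $\theta$ is a positive current. They prove a Bochner-type integral inequality, from which they also obtain structure theorems. To define the products of currents that occur and to integrate by parts, they regularize the plurisubharmonic weights and use the Bedford-Taylor convergence theorem.

The second method is the closest to ours. The function $u$, the form $T$ and the integration by parts in Section \ref{proofs} are those of \cite[Section 3]{ZZ1}. There, $\theta$ appears in two terms, and each is discarded because $\theta\geq0$. Our observation, which we have not found in the literature, is that these terms are {\it complementary partial traces of $\theta$ with the same weight}. Keeping both gives
\begin{equation}\label{intro_ineq}
\int_M u^2\,\bigl(\tr\theta+S(\Sigma)\bigr)\,\omega^n\leq 0
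\end{equation}
for every smooth metric on $L$, whatever the sign of $\theta$. Here $u$ is the squared norm of the Jacobian of $f$, and $S(\Sigma)$ is the scalar curvature with respect to $\Sigma=(\ker df)^\perp$. Thus one only needs $\tr\theta\geq0$. A smooth metric with this property exists as soon as $\deg L\geq 0$, by solving one Poisson equation.

\begin{remark}
We never use that the generic fibers of $f$ are compact. The proof therefore yields directly the two corollaries in \cite{HW}: under the assumptions of Theorem \ref{thm_ric} or \ref{thm_scal}, no projective manifold of dimension at least $k$ with pseudo-effective canonical bundle is the target of a dominant rational map from $M$.
\end{remark}

Section \ref{background} fixes notation and recalls the standard facts we use. Section \ref{proofs} contains the proofs, beginning with the Ricci case, whose setup is then reused.

\section{Background from differential and algebraic geometry}\label{background}

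\subsection{Notions of curvature}
Let $M$ be a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega=\sqrt{-1}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$. Put $\omega_j=\omega^j/j!$ and $\omega_{-1}=0$. Given an $m$-dimensional subspace $\Sigma\subset T_pM$, we always denote by $e_1,\ldots,e_n$ a unitary basis of $T_pM$ whose first $m$ members span $\Sigma$, and by $e^1,\ldots,e^n$ the dual basis.

For a real $(1,1)$-form $\beta=\sqrt{-1}\sum\beta_{i\bar j}\,dz_i\wedge d\bar z_j$, write
$$\beta(\xi)=\sum_{i,j}\beta_{i\bar j}\xi_i\bar\xi_j,\qquad \tr_\Sigma\beta=\sum_{a=1}^m\beta(e_a),\qquad \tr\beta=\tr_\Sigma\beta+\tr_{\Sigma^\perp}\beta.$$
The Laplacian is $\Delta v=\tr(\ddb v)$. With $\Psi_\Sigma=\bigwedge_{a=1}^m\sqrt{-1}\,e^a\wedge\bar e^a$, we have
\begin{equation}\label{trace}
\beta\wedge\Psi_\Sigma\wedge\omega_{n-m-1}=(\tr_{\Sigma^\perp}\beta)\,\omega_n,
\end{equation}
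because $\Psi_\Sigma\wedge\omega_{n-m-1}=\sum_{j>m}\bigwedge_{i\neq j}\sqrt{-1}\,e^i\wedge\bar e^i$. For $m=n$, both sides of \eqref{trace} are zero.

Let $R$ be the curvature tensor. The {\it Ricci curvature} and the {\it holomorphic sectional curvature} of a unit vector $\xi$ are $\Ric(\xi)=\sum_{i=1}^nR(e_i,\bar e_i,\xi,\bar\xi)$ and $H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi)$. We consider two functions of $\Sigma$:
$$\tr_\Sigma\Ric\qquad\text{and}\qquad S(\Sigma)=\sum_{a,b=1}^mR(e_a,\bar e_a,e_b,\bar e_b).$$
The second is the {\it scalar curvature with respect to $\Sigma$}. The assumption of Theorem \ref{thm_scal} is that $S\geq0$ on all $k$-dimensional subspaces and $S>0$ on all those at some point. The Ricci curvature is {\it $k$-(semi-)positive} at $p$ if the sum of its $k$ smallest eigenvalues with respect to $\omega$ is (semi-)positive. By the minimum principle for hermitian matrices, this sum is the least value of $\tr_\Sigma\Ric$ on $k$-dimensional subspaces $\Sigma\subset T_pM$.

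Call a function of subspaces {\it quasi-positive in dimension $m$} if it is non-negative on all $m$-dimensional subspaces, and positive on all those lying over some non-empty open subset of $M$. The curvature assumptions will be used only through the following form of Berger's averaging argument \cite{Ber}.

\begin{lemma}\label{average}
Under the assumptions of Theorem \ref{thm_ric}, the function $\tr_\Sigma\Ric$ is quasi-positive in every dimension $m\geq k$. The function $S$ is quasi-positive in every dimension $m>n-\rr$ under the assumptions of Theorem \ref{thm_hsc}, and in every dimension $m\geq k$ under those of Theorem \ref{thm_scal}.
\end{lemma}

\begin{proof}
By continuity and the compactness of Grassmannians, strict positivity need only be checked over one point. Let $\mu$ be the unitarily invariant probability measure on the unit sphere of $\Sigma$. Its moments are
$$\int\xi_a\bar\xi_b\,d\mu=\frac{\delta_{ab}}{m},\qquad \int\xi_a\bar\xi_b\xi_c\bar\xi_d\,d\mu=\frac{\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}}{m(m+1)}.$$
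Together with the K\"ahler symmetries of $R$, they give
$$\tr_\Sigma\Ric=m\int\Ric(\xi)\,d\mu,\qquad S(\Sigma)=\frac{m(m+1)}2\int H(\xi)\,d\mu.$$
If $H\geq0$, then $S\geq0$. If moreover $m>n-\rr$, choose $p$ with $\mathfrak n(p)<m$. Then $H$ does not vanish identically on any $m$-dimensional $\Sigma\subset T_pM$, so $S(\Sigma)>0$. The other two assertions hold because, by unitary invariance, $\mu$ is the average of the corresponding measures of the $k$-dimensional subspaces of $\Sigma$.
\end{proof}

\subsection{The degree of a line bundle}\label{degree}
Let $L$ be a holomorphic line bundle on $M$ with a smooth hermitian metric $h$. If $\ell$ is a local holomorphic frame and $|\ell|_h^2=e^{-\varphi}$, the curvature form is $\theta=\ddb\varphi$. The {\it degree}
$$\deg L=\int_M(\tr\theta)\,\omega_n$$
is independent of $h$ and additive in $L$. Replacing $h$ by $e^{-\psi}h$ adds $\Delta\psi$ to $\tr\theta$. By Hodge theory, every smooth real function of integral zero is of the form $\Delta\psi$ with $\psi$ smooth and real. Hence {\it $L$ has a smooth metric for which $\tr\theta$ is constant}, and this constant has the sign of $\deg L$.

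If $L$ has a holomorphic section $\sigma\not\equiv0$, then $\deg L\geq0$. Indeed, for the metric just chosen, $\tr\theta=-\Delta\log|\sigma|^2\geq0$ at a maximum point of $|\sigma|$.

\subsection{The MRC fibration}
Let $M$ be projective. By \cite{Cam,KMM1}, there is a dominant rational map $f:M\dashrightarrow Z$ to a projective manifold which is holomorphic and proper on a dense Zariski-open set, has rationally connected generic fibers, and is such that every rational curve meeting a very general fiber lies in that fiber. This map is the {\it MRC fibration}. It is unique up to birational equivalence, and its generic fiber dimension is $n-\dim Z$.

A line bundle is {\it pseudo-effective} if its numerical class lies in the closed cone generated by effective divisors. The interior of this cone consists of the big classes \cite[Theorem 2.2.26]{Laz}. Thus, if $P$ is pseudo-effective and $A$ is ample, some positive power of $P\otimes A$ has a non-zero section. We quote the following two results.

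\begin{theorem}[\cite{GHS}, \cite{BDPP}]\label{base}
If the base $Z$ of the MRC fibration has positive dimension, then it is not uniruled, i.e., not covered by rational curves. A projective manifold that is not uniruled has pseudo-effective canonical bundle.
\end{theorem}

\section{Proof of Theorems \ref{thm_ric}, \ref{thm_hsc} and \ref{thm_scal}}\label{proofs}

Throughout this section, $M$ is projective with K\"ahler form $\omega$, and $f:M\dashrightarrow Z$ is a dominant rational map to a projective manifold of dimension $m\geq1$ with $K_Z$ pseudo-effective. We shall show that neither $\tr_\Sigma\Ric$ nor $S$ is quasi-positive in dimension $m$.

This proves all three theorems. Indeed, if one of them failed, the base of the MRC fibration would have dimension $m\geq k$ (Theorems \ref{thm_ric} and \ref{thm_scal}) or $m>n-\rr$ (Theorem \ref{thm_hsc}). By Theorem \ref{base} we could take $f$ to be this fibration, contradicting Lemma \ref{average}.

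\subsection{Proof of Theorem \ref{thm_ric}}
The indeterminacy locus $V$ of $f$ has codimension at least two. Hence the pull-back of a line bundle $P$ on $Z$ extends uniquely from $M\setminus V$ to an algebraic line bundle $f^*P$ on $M$, as one sees by taking closures of divisors. By Hartogs' theorem, holomorphic sections over $M\setminus V$ of a vector bundle on $M$ also extend to $M$. Put $L=f^*K_Z$.

\begin{proposition}\label{metric}
The line bundle $L$ has a smooth hermitian metric $h$ whose curvature form satisfies $\tr\theta\geq0$.
\end{proposition}

\begin{proof}
Let $A$ be ample on $Z$. For each $j\geq1$, some positive power of $K_Z^{\otimes j}\otimes A$ has a non-zero section. Its pull-back extends to $M$ and is non-zero because $f$ is dominant. Therefore $j\deg L+\deg f^*A\geq0$ for all $j$, and so $\deg L\geq0$. Now take the metric with constant $\tr\theta$ from Section \ref{degree}.
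\end{proof}

Fix such a metric. Pulling back $m$-forms defines a holomorphic section $s$ of $E=\Omega^m_M\otimes L^*$ over $M\setminus V$, and hence over $M$. Write $s=\alpha\otimes\ell^*$, where $\ell$ is a local holomorphic frame of $L$ with $|\ell|_h^2=e^{-\varphi}$, and set
$$u=|s|^2=e^\varphi|\alpha|^2.$$
This is a smooth function on all of $M$.

Let $M_0$ be the dense Zariski-open set on which $f$ is a holomorphic submersion, and from now on let $\Sigma=(\ker df)^\perp$ on $M_0$. Near a point of $M_0$, write $f=(f_1,\ldots,f_m)$ in local coordinates $w_1,\ldots,w_m$ of $Z$, and take for $\ell$ the frame given by $dw_1\wedge\dots\wedge dw_m$. Then
\begin{equation}\label{alpha}
\alpha=df_1\wedge\dots\wedge df_m.
\end{equation}
Thus $\alpha$ is closed, and at each point it is a non-zero multiple of $e^1\wedge\dots\wedge e^m$. In particular, $u>0$ on $M_0$. All integrands below that involve $\Sigma$ are bounded and continuous on $M_0$. Since $M\setminus M_0$ has measure zero, we write their integrals as integrals over $M$.

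The Bochner formula for a holomorphic section of a hermitian bundle with Chern connection $\nabla$ and curvature $R^E$ reads
\begin{equation}\label{bochner0}
(\ddb|s|^2)(\xi)=|\nabla_\xi s|^2-\langle R^E(\xi,\bar\xi)s,s\rangle.
\end{equation}
Here $E$ is dual to $\Lambda^mTM\otimes L$, and $s$ is a multiple of $e^1\wedge\dots\wedge e^m\otimes\ell^*$. Hence, on $M_0$,
\begin{equation}\label{bochner}
(\ddb u)(\xi)\geq u\Bigl(\theta(\xi)+\sum_{a=1}^mR(\xi,\bar\xi,e_a,\bar e_a)\Bigr).
\end{equation}
As in the classical vanishing argument \cite{KW}, we sum over $\xi=e_1,\ldots,e_n$ and integrate:
\begin{equation}\label{ric_ineq}
0=\int_M(\Delta u)\,\omega_n\geq\int_Mu\,\bigl(\tr\theta+\tr_\Sigma\Ric\bigr)\,\omega_n.
\end{equation}
Since $\tr\theta\geq0$ and $u>0$ on a dense open set, $\tr_\Sigma\Ric$ is not quasi-positive in dimension $m$. This proves Theorem \ref{thm_ric}.\qed

\subsection{Proof of Theorems \ref{thm_hsc} and \ref{thm_scal}}
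We return to \eqref{bochner}. This time we sum only over $\xi=e_1,\ldots,e_m$, and we multiply by $u$ before integrating:
\begin{equation}\label{horizontal}
\int_Mu\,\tr_\Sigma(\ddb u)\,\omega_n\geq\int_Mu^2\,\bigl(\tr_\Sigma\theta+S(\Sigma)\bigr)\,\omega_n.
\end{equation}

To treat the remaining directions, consider
$$T=(\sqrt{-1})^{m^2}e^\varphi\,\alpha\wedge\bar\alpha.$$
Multiplying the frame $\ell$ by a holomorphic unit $c$ multiplies $\alpha$ by $c$ and $e^\varphi$ by $|c|^{-2}$. So $T$ is a well-defined smooth $(m,m)$-form on all of $M$. On $M_0$ we have $T=u\Psi_\Sigma$. Moreover, computing with the closed form \eqref{alpha}, only the factor $e^\varphi$ is differentiated, and we find
$$\ddb T=\bigl(\theta+\sqrt{-1}\,\partial\varphi\wedge\bar\partial\varphi\bigr)\wedge T.$$
As $\sqrt{-1}\,\partial\varphi\wedge\bar\partial\varphi\geq0$, formula \eqref{trace} shows that
$$\ddb T\wedge\omega_{n-m-1}\geq u\,(\tr_{\Sigma^\perp}\theta)\,\omega_n\quad\text{on }M_0.$$
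Now $u$ and $T$ are smooth on the compact manifold $M$, and $d\omega=0$. Hence \eqref{trace} and Stokes' theorem give
\begin{equation}\label{vertical}
\begin{aligned}
\int_Mu\,\tr_{\Sigma^\perp}(\ddb u)\,\omega_n
&=\int_M\ddb u\wedge T\wedge\omega_{n-m-1}\\
&=\int_Mu\,\ddb T\wedge\omega_{n-m-1}\\
&\geq\int_Mu^2\,(\tr_{\Sigma^\perp}\theta)\,\omega_n.
\end{aligned}
\end{equation}
If $m=n$, every term in \eqref{vertical} is zero.

When we add \eqref{horizontal} and \eqref{vertical}, the partial traces on each side combine to full traces:
\begin{equation}\label{scal_ineq}
0\geq-\int_M|\partial u|^2\,\omega_n=\int_Mu\,(\Delta u)\,\omega_n\geq\int_Mu^2\,\bigl(\tr\theta+S(\Sigma)\bigr)\,\omega_n.
\end{equation}
This is \eqref{intro_ineq}. Since $\tr\theta\geq0$ and $u>0$ on a dense open set, $S$ is not quasi-positive in dimension $m$. This proves Theorems \ref{thm_hsc} and \ref{thm_scal}.\qed

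\begin{remark}
Heier and Wong note that their argument needs only the positivity of certain integrals. Although the theorems do not require it, unweighted integral bounds can be recovered here too, because \eqref{ric_ineq} and \eqref{scal_ineq} hold for every smooth metric on $L$.

For $\varepsilon>0$, the metric $(u+\varepsilon)h$ replaces $u$ by $u_\varepsilon=u/(u+\varepsilon)$ and $\theta$ by $\theta_\varepsilon=\theta-\ddb\log(u+\varepsilon)$. We have $\Delta u\geq|\nabla s|^2-Cu$ for some constant $C>0$ by \eqref{bochner0}, and $|\partial u|^2\leq u|\nabla s|^2$. Hence $\Delta\log(u+\varepsilon)\geq-C$, so $\tr\theta_\varepsilon\leq C'$ with $C'$ independent of $\varepsilon$. Then \eqref{scal_ineq} yields
$$\deg L=\int_M(\tr\theta_\varepsilon)\,\omega_n\leq-\int_Mu_\varepsilon^2\,S(\Sigma)\,\omega_n+C'\int_M(1-u_\varepsilon^2)\,\omega_n.$$
Letting $\varepsilon\to0$, dominated convergence gives $\int_MS(\Sigma)\,\omega_n\leq-\deg L\leq0$. In the same way, \eqref{ric_ineq} gives $\int_M(\tr_\Sigma\Ric)\,\omega_n\leq-\deg L\leq 0$.
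\end{remark}

\end{document}
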